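# Optimal Re-weighting Across Particle Masses Beyond the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many detector-simulated events are needed to predict a semi-invisible signal throughout a multi-dimensional parameter space. Kernel interpolation is biased and converges more slowly with every scanned mass, while matrix-element re-weighting cannot move a narrow resonance. We show that the invisible particle at the end of a decay chain absorbs changes in up to three masses, giving unbiased weights of finite variance for an arbitrary detector. A fourth mass costs a logarithm. Each further mass, and each fully visible resonance, costs one dimension of smoothing. No method that treats the detector as a black box achieves a better power of the sample size $n$. For dark neutrinos produced by coherent upscattering, we give the weights explicitly. With an off-shell dark photon, the error improves from the $n^{-1/3}$ of kernel interpolation to $n^{-1/2}$, uniformly in masses, couplings, and lifetime. With an on-shell dark photon, it improves to $n^{-2/5}$ under the same smoothness assumption. Both rates are optimal.

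## I. Introduction

Dark sectors coupled to neutrinos can produce $e^+e^-$ pairs in accelerator neutrino detectors. Such models were proposed to explain the MiniBooNE excess [1–3] and have since been tested with T2K, MicroBooNE, and SBND data [4–6]. They contain several unknown masses and couplings, and a separate detector simulation at each parameter point is prohibitively expensive.

Argüelles, Foppiani, and Hostert (AFH) [4] addressed this problem by sampling the masses along with the event kinematics and interpolating with a kernel density estimator (KDE). One simulation then serves the whole parameter space. However, each prediction uses only the events generated at nearby masses. With $n$ events and two smoothed masses, the error decreases as $n^{-1/3}$, and each additional mass makes it worse.

In this article we find the best possible rate. A detector responds only to visible particles, and the same visible configuration can arise from very different mass spectra because the unseen momentum can change. We prove that the cost of a scan is governed by one integer,

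$$
\kappa=v+\max(d-4,0). \tag{1}
$$

Here $d$ counts the on-shell particles along the decay chain, including the invisible one, and $v$ counts the narrow resonances that decay fully visibly. For $\kappa=0$, a single sample converges at every parameter point at the rate of a dedicated simulation, up to a logarithm when $d=4$. For $\kappa>0$, the optimal rate is that of smoothing in $\kappa$ dimensions, regardless of the total number of parameters.

Section II defines the signals, and Sec. III defines the cost of a scan. Section IV constructs the estimator and applies it to dark neutrinos. The optimal rates are collected in Sec. V, and Sec. VI concludes. The appendices contain the proofs.

## II. Dark Neutrinos and Decay Chains

### A. Upscattering and decay

We start from the model of Ref. [4], where a kinetically mixed dark photon $Z'$ mediates

$$
\nu_\mu A\to NA,\qquad N(p)\to X(k)\,e^+(p_+)\,e^-(p_-).
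$$

The daughter $X$ escapes. It can be a light neutrino or another heavy neutrino. The scattering is coherent, and the recoil of the nucleus, of mass $M_A\ge m_N$, is unobserved. The visible state consists of the decay vertex and the lepton momenta,

$$
y=(\mathbf r,\mathbf p_+,\mathbf p_-),\qquad dy=d^3r\,\frac{d^3p_+}{2E_+}\frac{d^3p_-}{2E_-}.
$$

For a neutrino of energy $E$ moving along $z$,

$$
d\sigma=\frac{|\mathcal M_{\rm ups}|^2}{4EM_A}\frac{d^4p}{(2\pi)^2}\,\delta(p^2-m_N^2)\,
\delta\big(2E(M_A-p^0+p^z)-2M_Ap^0+m_N^2\big).
$$

Integrating over the time-integrated flux $\Phi(E)$ removes the last delta function and sets

$$
E=E_A(p)=\frac{2M_Ap^0-m_N^2}{2(M_A-p^0+p^z)}. \tag{2}
$$

We take $\Phi$ to be bounded and to vanish outside $0<E<E_{\max}$.

The production point is also unobserved. Integrating over it along the line of flight, as in Ref. [7], replaces the target density $n_A$ by

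$$
D_A(\mathbf r,p)=\int_0^\infty\frac{dl}{\ell}\,e^{-l/\ell}\,n_A(\mathbf r-l\hat{\mathbf p}),\qquad \ell=\frac{|\mathbf p|}{m_N}c\tau. \tag{3}
$$

The decay contributes $|\mathcal M_{\rm dec}|^2/[2m_N\Gamma_N(2\pi)^5]$ times the three invariant momentum measures and a delta function that sets $p=k+p_++p_-$. If $\eta(y)$ is the probability that $y$ is selected, the expected number of events is therefore

$$
\mu(\theta)=\int dy\,d^4k\;F\,\delta(k^2-m_X^2)\,\delta(p^2-m_N^2)\,\eta(y), \tag{4}
$$

$$
F=\sum_A\frac{\Phi(E_A)\,|\mathcal M_A|^2\,D_A(\mathbf r,p)}{8(2\pi)^7\,m_N\Gamma_N\,M_A\,(2M_Ap^0-m_N^2)}. \tag{5}
$$

Here $\mathcal M_A$ is the product of the upscattering and decay amplitudes [4, 8], summed over the helicity of $N$. Its square is summed over final spins. All particle momenta in this paper are future-pointing.

### B. Benchmarks

*Benchmark A, light $Z'$.—* The dark photon is on shell, and its squared propagator becomes $\pi\delta(m_{ee}^2-m_{Z'}^2)/(m_{Z'}\Gamma_{Z'})$. For the kinetic mixing $\epsilon=1.7\times10^{-4}$ of Ref. [4], $\Gamma_{Z'}/m_{Z'}\simeq\alpha\epsilon^2/3\simeq7\times10^{-11}$. The width is negligible at any practical bandwidth.

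*Benchmark B, heavy $Z'$.—* The dark photon is off shell. The function $F$ is bounded as long as $m_{Z'}$ stays a finite distance above $m_N-m_X$.

### C. Longer chains

More generally, consider a chain $X_d\to X_{d-1}\to\dots\to X_1$, with $d\ge2$ and $X_1$ invisible. The momenta are

$$
p_1=k,\qquad p_{j+1}=p_j+a_j .
$$

Each $a_j$ is carried by one visible particle of known mass or by a pair of massive leptons. Of the pairs, $v$ come from narrow resonances. The visible state $y$ contains one vertex and all visible momenta, with the measure $dy$ defined as above.

Let $t(y,k)$ list the $d+v$ invariants fixed by mass shells, namely all $p_j^2$ and the resonant $a_j^2$. Let $u$ list the corresponding squared masses. We write $\theta=(u,\beta)$, where $\beta$ contains all other parameters. Then

$$
\mu(\theta)=\int dy\,d^4k\;F_\beta(y,k)\,\delta^{d+v}\big(t(y,k)-u\big)\,\eta(y)\equiv\int\eta\,dP_\theta . \tag{6}
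$$

On-shell masses inside $F_\beta$ are read from $t(y,k)$. The total mass $R(\theta)$ of the measure $P_\theta$ is the number of decays before selection. We make three assumptions.

1. The entries of $u$ vary independently over a closed box of positive values. Alternatively, $u_1$ may be fixed, in which case it may be zero.
2. In a neighborhood of the box, all decays are open and $0\le F_\beta\le F_{\max}$. Moreover, $F_\beta$ vanishes unless $\mathbf r$ lies in a bounded region and $p_d^0\le E_{\max}$.
3. The rate satisfies $R(\theta)\ge R_{\min}>0$.

A bounded $F_\beta$ describes a particle $X_d$ that is produced with a continuous momentum spectrum and may be long-lived, with the later decays prompt. Benchmark A has $(d,v)=(2,1)$, and benchmark B has $(d,v)=(2,0)$.

We will repeatedly use the two-body identity

$$
\int d^4q\;\delta(q^2-x)\,\delta\big((Q-q)^2-z\big)\,G(q)=\frac{\rho}{4M}\int d\Omega\;G(q), \tag{7}
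$$

where $M^2=Q^2$, and $\rho$ and $\Omega$ are the magnitude and direction of $\mathbf q$ in the rest frame of $Q$. Iterating it expresses Eq. (6) in *sequential variables*: the vertex, $\mathbf p_d$, the non-resonant pair masses, and the decay angles.

## III. The Cost of a Scan

We treat the detector simulation, reconstruction, and selection together as a black box. Given $y$, it returns $T=1$ with probability $\eta(y)$ and $T=0$ otherwise, independently in each call. Histograms are treated bin by bin. The cost is the number $n$ of calls. Generator-level calculations are not counted, as is appropriate when the detector simulation dominates.

A *method* chooses $n$ inputs, possibly at random and in response to earlier outputs. From that one record it must return $\hat\mu(\theta)$ for any $\theta$. Its error is

$$
e_n=\sup_{\eta}\,\sup_\theta\Big(\mathrm E\big[(\hat\mu(\theta)-\mu(\theta))^2\big]\Big)^{1/2}, \tag{8}
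$$

where $\eta$ ranges over a stated class of efficiencies. This definition covers grids, KDEs, re-weighting, neural surrogates, and active learning. Below, $c$ and $C$ denote positive constants independent of $n$, of $\theta$, and of the bandwidth.

## IV. Monte Carlo Techniques

Matrix-element re-weighting [9, 10] reuses a simulated sample without bias. More generally, recycling samples with likelihood ratios is known to outperform kernel smoothing when the distributions overlap [11]. However, it requires equal final-state masses and tolerates only shifts of the order of the width in a resonance mass [9, 10]. The requirement of a common support persists in current generators [12].

Another approach re-weights in selected truth-level variables [13]. MicroBooNE used true kinematic distributions to move one fully simulated sample across the dark neutrino parameter space [5]. To our knowledge, it has not been established when re-weighting across masses can be exact with finite variance, or what the best rate is when it cannot.

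Several of our ingredients are standard. Integration over unseen momenta is the basis of the matrix element method [14]. Averaging weights over hidden variables is Rao–Blackwellization [15], which also underlies neural resampling [16]. The new elements are the variance bound of Sec. IV B, the resulting rates, and the matching lower bounds.

### A. General idea

The estimator of Ref. [4] has the form $n^{-1}\sum_i\omega_iT_i$, where the weight $\omega$ contains a kernel of width $h$ in each of $D$ sampled masses. Only a fraction of order $h^D$ of the events has nonzero weight. By the Cauchy–Schwarz inequality,

$$
\mathrm E[\omega^2T]\ \ge\ \frac{(\mathrm E[\omega T])^2}{\Pr(\omega\ne0)}\ \gtrsim\ \mu^2h^{-D}.
$$

The bias of the Epanechnikov kernel used there is generically of order $h^2$. The best bandwidth thus gives an error of order $n^{-2/(4+D)}$ [17], which is $n^{-1/3}$ for $D=2$.

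Since $T$ depends on the event only through $y$, we can replace $\omega$ by $\mathrm E[\omega|y]$. This leaves the mean unchanged and lowers the variance by

$$
\frac1n\,\mathrm E\big[\eta(y)\,{\rm Var}(\omega|y)\big]\ge0. \tag{9}
$$

The replacement never loses accuracy, at any sample size or bandwidth. As we show next, it also allows up to three of the kernels to be shrunk to zero width.

Draw $y_1,\dots,y_n$ independently from a density $g\ge g_{\min}>0$ on the bounded visible region. For example, $g$ can be a mixture of signal spectra with a flat component. Our estimator is

$$
\hat\mu(\theta)=\frac1n\sum_{i=1}^nT_i\,\frac{f_\theta(y_i)}{g(y_i)}, \tag{10}
$$

$$
f_\theta(y)=\int d^4k\;F_\beta(y,k)\prod_{j\le\min(d,3)}\delta(p_j^2-u_j)\prod_{\text{other }\alpha}K_h(t_\alpha-u_\alpha). \tag{11}
$$

The integral is two-dimensional for $d=2$ and runs over a circle for $d\ge3$. The kernel is $K_h(x)=K(x/h)/h$, where $K$ is bounded, is supported on $[-\frac12,\frac12]$, has unit integral, and has vanishing moments of orders $1,\dots,s-1$. For $s=2$ it can be nonnegative.

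The mean of Eq. (10) is $\int f_\theta\,\eta\,dy$. By Eq. (6), this is $\mu$ convolved with the remaining kernels. If $d\le3$ and $v=0$, there are none, and the estimator is exactly unbiased. Otherwise, Taylor's theorem bounds the bias by $Ch^s$ whenever $\mu$ has bounded derivatives in $u$ up to order $s$.

### B. Variance of the weights

The variance of Eq. (10) is at most $\int f_\theta^2\,dy/(ng_{\min})$. This integral need not be finite, because projecting phase space onto the visible momenta creates singularities. Their positions move with the masses, so they cannot in general be absorbed into one choice of $g$.

Appendix A proves that, for a fixed constant $W$,

$$
\int f_\theta^2\,dy\le\frac{C}{h^v}\int_{\|w\|\le W}\frac{d^4w}{\|w\|^{\min(d,3)}\,(h+\|w\|)^{\max(d-3,0)}}, \tag{12}
$$

where $\|w\|=\max(|w^0|,|\mathbf w|)$.

The vector $w$ is the difference between two invisible momenta that explain the same visible event. Both can put $X_j$ on shell only if $w\cdot(p_j+w/2)=0$, and each such condition contributes a factor $1/\|w\|$. A visible resonance is unaffected by $w$ and contributes $1/h$. The variance thus follows from infrared power counting, as in a one-loop diagram. Since the radial measure is $\|w\|^3d\|w\|$, for small $h$ we find

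$$
{\rm Var}\,\hat\mu\le\frac{C}{n\,h^{\kappa}}\times
\begin{cases}1,&d\ne4,\\ \ln(1/h),&d=4.\end{cases} \tag{13}
$$

The number four in Eq. (1) is the dimension of spacetime.

### C. Application to dark neutrino sectors

*Heavy $Z'$ weights.—* In the rest frame of the pair, the two delta functions in Eq. (4) fix the energy of $X$ and leave its direction $\Omega^*$ free. The measure reduces to $|\mathbf k^*|\,d\Omega^*/(4m_{ee})$, with $|\mathbf k^*|=\lambda^{1/2}/(2m_{ee})$ and $\lambda$ the Källén function. Hence

$$
f_\theta(y)=\Theta(m_N-m_X-m_{ee})\,\frac{\lambda^{1/2}(m_N^2,m_X^2,m_{ee}^2)}{8m_{ee}^2}\int d\Omega^*\,F, \tag{14}
$$

with $F$ given by Eq. (5).

The angular integral may be replaced by $4\pi F$ at one uniformly random direction. The weight remains unbiased, and it is bounded because $m_{ee}\ge2m_e$. A stored event is then re-weighted as follows:

1. Keep the simulated leptons, vertex, and detector output.
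2. Construct $k$ from $\Omega^*$ and the desired masses.
3. Obtain the incoming neutrino energy from Eq. (2).
4. Evaluate Eqs. (3), (5), and (14).

This takes one matrix-element evaluation per event and nuclear species.

*Light $Z'$ weights.—* Equation (14) applies with $\delta(m_{ee}^2-m_{Z'}^2)$ replaced by $K_h(m_{ee}^2-m_{Z'}^2)$ and the rest of $F$ evaluated at $m_{Z'}=m_{ee}$. Neither $m_N$ nor $m_X$ is smoothed.

*Couplings and lifetime.—* In the heavy case, the couplings enter through an overall factor and through $c\tau$, which spans many orders of magnitude. The error relative to $R(\theta)$ is nevertheless uniformly bounded.

To see this, suppose that all matter lies within a distance $L$ of every allowed vertex. Suppose also that a fixed subvolume of vertices lies at depth at least $b$ inside a homogeneous target, whose upscattering rate at unit couplings is bounded below over the mass range. Put $U=\min(1,L/c\tau)$. Equation (3) gives

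$$
D_A\le C\min(1,L/\ell)\le CU\max(1,m_N/|\mathbf p|)
$$

everywhere. In the subvolume it gives $D_A\ge n_A(1-e^{-b/\ell})\ge cU$, because $|\mathbf p|\le E_{\max}$. Both $U$ and the couplings cancel in the ratio $F/R$, leaving $F/R\le C\max(1,m_N/|\mathbf p|)$.

The prefactor in Eq. (14) is bounded. By the Cauchy–Schwarz inequality in $\Omega^*$, the second moment of the weight is therefore at most a constant times the phase-space integral of $F^2$. The same bound holds when a single random direction is used. Since $\int d^3p/|\mathbf p|^2$ converges at the origin,

$$
\mathrm E\,\hat\mu(\theta)=\mu(\theta),\qquad {\rm Var}\,\hat\mu(\theta)\le C\,R(\theta)^2/n. \tag{15}
$$

One constant serves all masses in a compact off-shell range, all couplings, all $0<c\tau<\infty$, and all detectors.

## V. Results and Discussion

Under the assumptions of Sec. II C, the following statements hold for large $n$. The lower bounds are proved in Appendix C. They apply to every method of Sec. III, even if $\eta$ is known to have derivatives up to a given order $s\ge1$ bounded by one.

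*At most three masses in the chain and no visible resonance.—* Equation (10) is unbiased for every efficiency, including discontinuous ones. By Eq. (13), it attains

$$
e_n\asymp n^{-1/2}, \tag{16}
$$

which is optimal.

*Four masses in the chain and no visible resonance.—* The truncated weights of Appendix B attain

$$
e_n\le C\sqrt{\ln n/n} \tag{17}
$$

for arbitrary efficiencies. The logarithm cannot be removed if $F_\beta$ is continuous and positive near one regular point of the kinematic boundary, with the scanned masses interior to the box. By a regular point we mean one where $p_1,\dots,p_4$ are linearly dependent, while any three of them are independent, as are $a_1,a_2,a_3$.

*All other chains.—* Here $\kappa\ge1$. For arbitrary efficiencies, every method has $e_n\ge R_{\min}/16$, so some regularity is necessary. If the yield has bounded derivatives up to order $s$, we balance the bias $Ch^s$ against Eq. (13). The choice $h=n^{-1/(2s+\kappa)}$ gives

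$$
e_n\le C\,n^{-s/(2s+\kappa)}, \tag{18}
$$

with $n$ replaced by $n/\ln n$ when $d=4$. Conversely, every method has

$$
e_n\ge c\,n^{-s/(2s+\kappa)}. \tag{19}
$$

When $F_\beta$ has $s$ bounded derivatives in the momenta, the efficiencies used to prove Eq. (19) have yields with uniformly bounded derivatives up to order $s$. The two bounds then refer to the same class of detectors.

Table I compares the costs for twice-differentiable yields, the assumption behind the KDE rate. We include a stronger baseline than Ref. [4], in which the off-shell mediator mass is re-weighted exactly [9, 10] and only on-shell masses are smoothed.

| Signal | $(d,v)$ | KDE in all masses | KDE with matrix-element re-weighting | This work (optimal) |
|---|---|---|---|---|
| $N\to\nu e^+e^-$ (benchmark B) | $(2,0)$ | $\sigma^{-3}$ | $\sigma^{-5/2}$ | $\sigma^{-2}$ |
| $N\to\nu Z'$ (benchmark A) | $(2,1)$ | $\sigma^{-3}$ | $\sigma^{-3}$ | $\sigma^{-5/2}$ |
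| $N_5\to N_4e^+e^-$ | $(2,0)$ | $\sigma^{-7/2}$ | $\sigma^{-3}$ | $\sigma^{-2}$ |
| $N_5\to N_4Z'$ | $(2,1)$ | $\sigma^{-7/2}$ | $\sigma^{-7/2}$ | $\sigma^{-5/2}$ |
| Three heavy states, off-shell $Z'$ | $(3,0)$ | $\sigma^{-4}$ | $\sigma^{-7/2}$ | $\sigma^{-2}$ |
| Four heavy states, off-shell $Z'$ | $(4,0)$ | $\sigma^{-9/2}$ | $\sigma^{-4}$ | $\sigma^{-2}\ln(1/\sigma)$ |

**Table I.** Scaling of the number of detector simulations needed to reach an error $\sigma$ at every parameter point. All heavy neutrino masses and $m_{Z'}$ are scanned.

Higher-order kernels do not close the gap. At any finite $s$, the KDE cost scales as $\sigma^{-2-D/s}$, whereas ours scales as $\sigma^{-2-\kappa/s}$, up to the logarithm at $d=4$. For $\kappa=0$, our bounds need no smoothness at all.

The results also separate the two regimes studied by MicroBooNE [5]. Exact truth-level re-weighting is possible for the heavy mediator, and Eq. (14) provides it. For the light mediator, every scheme must interpolate in $m_{Z'}$, but none needs to interpolate in the heavy neutrino masses.

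Our results are analytical. We have not evaluated the constants numerically or recomputed the T2K limits. At finite $n$, the gain depends on $g$. It can be assessed before any detector simulation, since the variance bound $n^{-1}\int f_\theta^2/g\,dy$ is a generator-level quantity. A logarithmic gap remains between our bounds for $d=4$ and $v\ge1$. We have not treated visible nuclear recoils, several displaced vertices, or decays with several invisible particles.

## VI. Conclusions

We have found the optimal power law for the simulation cost of a parameter scan in decay chains ending in one invisible particle. The cost is set by the integer $\kappa$ of Eq. (1), which counts the mass shells that the invisible momentum cannot absorb.

For dark neutrinos with an off-shell mediator, one sample of simulated $e^+e^-$ pairs gives unbiased predictions with $n^{-1/2}$ error for all masses in the scan, all couplings, and all lifetimes. With an on-shell mediator, one dimension of smoothing is necessary and sufficient. The derivation uses only kinematics and a bound on the differential rate, so it also applies to dipole-portal neutrinos and inelastic dark matter whenever the assumptions of Sec. II C hold.

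## Appendix A: The variance integral

We write a squared density as an integral over pairs of points with the same image. This device is familiar from projection theorems in geometric measure theory [18].

*An angular estimate.—* Let $q=(q^0,\rho\,\hat{\mathbf n})$ with $q^0\ge\rho>0$. For every $w\ne0$,

$$
\rho\int d\Omega_{\hat n}\;\mathbb 1\big[|w\cdot q|\le h/2\big]\le4\pi\min\big(\rho,\;h/\|w\|\big). \tag{A1}
$$

The bound $4\pi\rho$ is immediate. For the other bound there are two cases.

If $|\mathbf w|\ge|w^0|/2$, the condition confines the cosine between $\mathbf w$ and $\hat{\mathbf n}$ to an interval of length $h/(\rho|\mathbf w|)$. The left side is then at most $2\pi h/|\mathbf w|\le4\pi h/\|w\|$.

If $|\mathbf w|<|w^0|/2$, then $|w\cdot q|\ge\rho\|w\|/2$. The left side vanishes unless $\rho\le h/\|w\|$, in which case the first bound suffices.

*Windows of positive width.—* Assign to each invariant $t_\alpha$ an interval $I_\alpha\subset[0,\infty)$ of small length $h_\alpha>0$ containing $u_\alpha$. For $j\ge2$, the interval $I_j$ lies above a fixed $M_0^2>0$. Let $0\le\chi\le1$ be a continuous cutoff in $\mathbf r$ and $p_d^0$, with bounded support, that equals one wherever $F_\beta\ne0$. Define

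$$
J(y)=\frac{1}{\prod_\alpha h_\alpha}\int d^4k\;\chi\prod_\alpha\mathbb 1[t_\alpha\in I_\alpha].
$$

Write $J^2$ as an integral over $k$ and $k'=k+w$. The cutoff implies $\|w\|\le W$. Introduce the midpoints $q_j=p_j+w/2$, which satisfy

$$
p_j'^2-p_j^2=2w\cdot q_j,\qquad \tfrac12(p_j'^2+p_j^2)=q_j^2+\tfrac14w^2.
$$

If both $p_j^2$ and $p_j'^2$ lie in $I_j$, then

$$
q_j^2\in I_j-\tfrac14w^2,\qquad |w\cdot q_j|\le h_j/2. \tag{A2}
$$

The $q_j$ lie in the closed forward cone, have bounded energies, and obey $q_{j+1}=q_j+a_j$. For $j\ge2$, the inequality $p_j\cdot p_j'\ge M_0^2$ gives $q_j^2\ge M_0^2$. At fixed $w$, the midpoints therefore form a decay chain whose parents have uniformly bounded boosts.

After integrating over internal angles, the measure for the $j$th visible system is $\int\varsigma_j(dz)\,\delta(a_j^2-z)\,d^4a_j$. For one particle, $\varsigma_j$ is a unit point mass. For a pair, Eq. (7) gives $\varsigma_j(dz)\le(\pi/2)\,dz$. The relevant total mass $|\varsigma_j|$ is thus at most $C$ in general, and at most $Ch_\alpha$ for a resonance restricted to $I_\alpha$.

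Change variables from $(k,a_1,\dots,a_{d-1})$ to $(q_1,\dots,q_d)$, with unit Jacobian. Integrate over $q_1$ at fixed $q_2$, then over $q_2$ at fixed $q_3$, and so on. At step $j$, apply Eqs. (7) and (A1) in the rest frame of $q_{j+1}$. The boost changes $\|w\|$ by a bounded factor, and Eq. (A2) restricts $q_j^2$ to an interval of length $h_j$. Uniformly in $q_{j+1}$, the step contributes at most

$$
C\,|\varsigma_j|\,h_j\min\!\Big(1,\frac{h_j}{\|w\|}\Big)\le\frac{2C\,|\varsigma_j|\,h_j^2}{h_j+\|w\|}.
$$

For $q_d$, use $d^4q\,\delta(q^2-x)=\frac12|\mathbf q|\,dq^0d\Omega$ and Eq. (A1) in the laboratory frame. This gives the same bound without $|\varsigma_j|$. The vertex integral is finite. Multiplying these bounds and dividing by $\prod_\alpha h_\alpha^2$, we obtain

$$
\int J^2\,dy\le\frac{C}{\prod_{\rm resonances}h_\alpha}\int_{\|w\|\le W}\frac{d^4w}{\prod_{j=1}^d(h_j+\|w\|)}. \tag{A3}
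$$

*Exact mass shells.—* Now let $h_j\to0$ for $j\le\min(d,3)$, keeping the other intervals centered and of length $h$. The right side of Eq. (A3) increases to a finite limit $V$, which has the form of Eq. (12).

For a continuous test function $\varphi(y)$, the phase-space integral of $\chi\varphi$ is continuous in the masses, as its expression in sequential variables shows. Hence $\int\varphi J\,dy$ converges to the integral with exact delta functions. By the Cauchy–Schwarz inequality, the limit is at most $V^{1/2}\|\varphi\|_2$ in magnitude. The limiting measure therefore has a density $J_0$ with $\int J_0^2\,dy\le V$.

Since $F_\beta$ and $K$ are bounded, Eq. (11) defines a density with $|f_\theta|\le CJ_0$. This proves Eq. (12).

## Appendix B: Four mass shells

Let $d=4$ and $v=0$. On shell, the Gram matrix is

$$
G_{ij}=p_i\cdot p_j=\tfrac12\big[u_i+u_j-(p_i-p_j)^2\big]. \tag{B1}
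$$

The differences $p_i-p_j$ are visible. The last expression therefore defines $\Delta(y,u)=-\det G$ for all $y$ and $u$. On shell, $\Delta=\det(p_1,p_2,p_3,p_4)^2$.

We first bound the rate near $\Delta=0$. Let $\rho_j$ be the momentum of $X_j$ in its parent's rest frame. Let $\vartheta_2$ be the angle between $\mathbf p_2$ and $\mathbf p_4$ in the $X_3$ frame. Let $\vartheta_1$ be the angle, in the $X_2$ frame, between $\mathbf p_1$ and the normal to the plane of $\mathbf p_3$ and $\mathbf p_4$. Orthogonalizing $p_4,p_3,p_2,p_1$ in this order gives

$$
\sqrt\Delta=\sqrt{u_4}\;\rho_1\rho_2\rho_3\,\sin\vartheta_2\,|\cos\vartheta_1|. \tag{B2}
$$

The condition $\sqrt\Delta<x$ confines $\cos\vartheta_1$ to an interval of length at most $2x/(\sqrt{u_4}\,\rho_1\rho_2\rho_3\sin\vartheta_2)$. The factors $\rho_j$ cancel against those from Eq. (7), and $\int d\Omega_2/\sin\vartheta_2=2\pi^2$. Thus

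$$
P_\theta(\sqrt\Delta<x)\le Cx. \tag{B3}
$$

In particular, the set $\Delta=0$ carries no rate.

The mass-shell conditions consist of three linear equations and one quadratic equation for $k$. For $\Delta>0$ they have at most two solutions, each with Jacobian $16\sqrt\Delta$. The density of $P_\theta$ is therefore

$$
f^{\rm ex}_\theta=\sum_{\rm solutions}\frac{F_\beta}{16\sqrt\Delta}\le\frac{F_{\max}}{8\sqrt\Delta}.
$$

This is the known enhancement at the boundary of four-body phase space [19].

Use $f_\theta=f_\theta^{\rm ex}\,\mathbb 1[\Delta\ge1/n]$ in Eq. (10), in fixed units. By Eq. (B3), the bias is at most $Cn^{-1/2}$ for every $\eta$. The second moment obeys

$$
\int f_\theta^2\,dy\le C\int_0^{\sqrt n}dx\;P_\theta(\Delta^{-1/2}>x)\le C\ln n .
$$

This proves Eq. (17).

## Appendix C: Lower bounds

We use Le Cam's two-point method [17], averaged over the masses so that it covers adaptive simulations. Fix $\beta$. Suppose that functions $0\le\psi_u(y)\le\frac14$, indexed by $u$ in a sub-box $B$, satisfy

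$$
\big\langle\psi_u(y)^2\big\rangle_{u\in B}\le\frac1{8n}\quad\text{for all }y,\qquad
\int\psi_u\,dP_{(u,\beta)}\ge\gamma\quad\text{for all }u\in B. \tag{C1}
$$

We claim that every method has $e_n\ge\gamma/4$ on any class containing $\eta_0=\frac12$ and all $\eta_u=\frac12+\psi_u$.

For one call at $y$, the Kullback–Leibler divergence between the outputs under $\eta_0$ and $\eta_u$ is $-\frac12\ln(1-4\psi_u^2)\le4\psi_u^2$. By the chain rule, the divergence between the complete records is at most $4\,\mathrm E_0\sum_i\psi_u(y_i)^2$, also for adaptive inputs. The law of the inputs under $\eta_0$ does not depend on $u$. By Eq. (C1), the divergence is therefore at most $\frac12$ for some $u$.

For that $u$, Pinsker's inequality bounds the total variation distance by $\frac12$. The two yields at $(u,\beta)$ differ by at least $\gamma$. Under one of the two detectors, the estimate thus misses by at least $\gamma/2$ with probability at least $\frac14$, which proves the claim.

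If some visible particles are identical, averaging $\psi_u$ over their permutations changes only the constants below.

*The rate in Eq. (16).—* Take $\psi_u=(8n)^{-1/2}$, so that $\gamma=R_{\min}/\sqrt{8n}$.

*The rate in Eq. (19).—* Let $S_u$ be the set of visible momenta for which $t(y,k)=u$ has a solution with $p_d^0\le E_{\max}$. Convolve the indicator of its $h$-neighborhood with a smooth probability density supported in a ball of radius $h$. The result $0\le\phi_u\le1$ equals one on $S_u$, vanishes beyond distance $2h$, and has derivatives of order $j$ bounded by $Ch^{-j}$.

Fix $y$. Since $t$ is Lipschitz on bounded sets, $\phi_u(y)\ne0$ implies $|u-t(y,k)|\le Ch$ for some $k$ in a fixed bounded set. Each squared resonance mass is thereby confined to an interval of length $Ch$.

For the chain masses, cover the range of $k$ by $Ch^{-4}$ cubes of side $h$. Each cube allows a volume of at most $Ch^d$ in these masses, for a total of $Ch^{d-4}$. If $u_1$ is fixed, its mass shell is covered by $Ch^{-3}$ cubes, each allowing $Ch^{d-1}$, with the same total. For $d\le4$, we simply use the volume of the box. In all cases,

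$$
\big\langle\phi_u(y)^2\big\rangle_u\le Ch^\kappa. \tag{C2}
$$

Take $\psi_u=c\,h^s\phi_u$ with $h=n^{-1/(2s+\kappa)}$ and $c$ small. Its derivatives up to order $s$ are bounded by one, and Eq. (C1) holds with $\gamma=c\,h^sR_{\min}$. This proves Eq. (19).

Without a smoothness requirement, take $\psi_u=\phi_u/4$ with $h$ sufficiently small, including all permutations of identical particles in $S_u$. This gives $e_n\ge R_{\min}/16$.

*The logarithm in Eq. (17).—* At a regular boundary point, there is a relation $\sum_jc_jp_j=0$, unique up to scale, with every $c_j\ne0$. Moreover, $\sum_jc_j\ne0$, since otherwise the $a_j$ would be dependent.

The span of the $p_j$ contains a timelike vector, so the metric restricted to it is nondegenerate. Hence $G$ has rank three, and its adjugate is a nonzero multiple of $c_ic_j$. Equation (B1) gives

$$
\frac{\partial\Delta}{\partial u_4}\propto c_4\sum_jc_j\ne0 .
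$$

Choose a small box $B$ and a smooth cutoff $0\le\chi_0(y)\le1$, equal to one near this point, such that $|\partial\Delta/\partial u_4|\ge c$ on $B$ and the support of $\chi_0$. Set

$$
\psi_u=\frac{c'}{\sqrt{n\ln n}}\,\frac{\chi_0(y)}{(\Delta^2+\zeta^2)^{1/4}},\qquad \zeta=n^{-1/(2s+1)} .
$$

This function and its derivatives up to order $s$ are bounded by $Cc'\zeta^{-s-1/2}/\sqrt{n\ln n}=Cc'/\sqrt{\ln n}$. Integrating over $u_4$ gives

$$
\langle\psi_u^2\rangle\le\frac{Cc'^2\ln(1/\zeta)}{n\ln n},
$$

which satisfies the first condition in Eq. (C1) for small $c'$.

After shrinking $B$ if necessary, there is a fixed neighborhood in the sequential variables on which $\chi_0=1$ and $F_\beta\ge c$ for all $u\in B$. In it, $x=\cos\vartheta_1$ ranges over an interval $(-x_0,x_0)$, and Eq. (B2) gives $\Delta\le Cx^2$. Therefore

$$
\int\psi_u\,dP_{(u,\beta)}\ge\frac{c}{\sqrt{n\ln n}}\int_{-x_0}^{x_0}\frac{dx}{(x^4+\zeta^2)^{1/4}}\ge c\sqrt{\frac{\ln n}{n}} .
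$$

*Smoothness of the yields.—* It remains to check that smooth efficiencies have smooth yields when $F_\beta$ is smooth. Write Eq. (6) in sequential variables. Parametrize each non-resonant squared pair mass as $z=z_{\min}+\xi(z_{\max}-z_{\min})$, with $0\le\xi\le1$. The integration domain is then independent of $u$.

The square roots that vanish at the endpoints equal $\sqrt\xi$ or $\sqrt{1-\xi}$ times functions with bounded mass derivatives. Since the box stays away from decay thresholds, all momenta and the Jacobian have bounded derivatives in the scanned masses. If $F_\beta$ and $\eta$ have $s$ bounded derivatives in the momenta, differentiating under the integral shows that $\mu$ has $s$ bounded derivatives in $u$.
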